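\documentclass[superscriptaddress]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}

\title{How relative is decoherence? A necessary and sufficient criterion for every partition of a closed system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether an open system decoheres depends on how the closed system that contains it is split. In this paper we determine that dependence. For any pure state, any partition and any spectrum without resonances up to third order, we bound the time-averaged distance between the reduced state and its stable value, from above and from below, by one explicit quantity and universal constants. We also show that, outside a critical window, this distance equals the probability that the surprisal of the environment falls below that of the system. On this basis we obtain the range of values that the distance takes over all the partitions. Finally, we treat the generalized spin-bath model of Castagnino, Fortin and Lombardi. Their rule that $M$ spins need a bath of $N\gg M$ spins is correct for equal couplings. For random couplings the threshold lies at $\ln M\simeq N$.
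\end{abstract}

\maketitle

\section{Introduction}

An open quantum system is said to decohere when its reduced state loses its interference terms and settles down to a stable state. The environment-induced approach traces this process to the interaction with the degrees of freedom that are left unobserved \cite{Zurek82,Zurek03}. It takes the cut between system and environment as given, an assumption that Zurek singled out as an open problem of the program \cite{Zurek98}.

Castagnino, Fortin and Lombardi \cite{CFL} (see also \cite{CFL2}) answered that a cut is only a choice of relevant observables of a closed system, so that decoherence is relative to that choice. Their evidence is a model in which a group $A$ of $M$ spins interacts with a group $B$ of $N$ spins. From asymptotic arguments and simulations with equal couplings, they concluded that $A$ decoheres if $M\ll N$, that $B$ decoheres if $M\gg N$, and that neither does if $M\simeq N$, even when every single spin decoheres. They left the general relation between a closed system and its parts for future work. Later studies exhibited partitions with and without classical behavior \cite{Lychkovskiy,Adil,Soulas} and proposed principles to choose among them \cite{CarrollSingh,LoizeauSels}.

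The general quantitative results come from the theory of equilibration. For non-degenerate energy gaps, Linden, Popescu, Short and Winter \cite{LPSW} proved that
\begin{equation}
\av{D}_S\leq \tfrac12\sqrt{d_S\Tr\omega_E^2}\leq \tfrac12\, d_S\sqrt{\Tr\omega^2}.
\label{LPSW}
\end{equation}
Here $\av{D}_S$ is the time-averaged trace distance of the system from its stable state, $d_S$ is its dimension, $\omega$ is the time-averaged global state, and $\omega_E$ is its restriction to the environment. This bound and its extensions \cite{Short,ShortFarrelly,Correia} give sufficient conditions. Two-sided bounds are known for a maximally mixed bath, with constants that depend on $d_S$ \cite{Cwiklinski}. The closest result to ours is due to Hutter and Wehner \cite{HW}, who used the decoupling theorem \cite{Dupuis} to compare the entropies of system and environment. Their criterion concerns Haar-random initial states, and it is tight up to the difference between smooth min- and max-entropies. Sharp asymptotics are also known for Haar-random decoupling and for random codebooks \cite{SGC,CGLQ}. To our knowledge, no dimension-free necessary and sufficient condition is available for the evolution of one given state under one given Hamiltonian.

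The purpose of this paper is to supply such a condition and to use it to measure how relative decoherence is. Our main result is the inequality
\[
\tfrac16\,\Delta\leq\av{D}_S\leq\tfrac{\sqrt5}{2}\sqrt{\Delta},
\]
where $\Delta$ is an explicit function of the energy components of the state. It holds in all dimensions and for all partitions, provided that the spectrum has no resonances up to third order.

The paper is organized as follows. Section II fixes the framework, and Section III proves the criterion (Theorem 1). In Section IV we derive an entropic threshold, which gives the asymptotic value of $\av{D}_S$ and a sum rule for the two sides of a cut (Theorem 2). In Section V we compute the range of $\av{D}_S$ over all the partitions (Theorem 3). Sections VI, VII and VIII treat the model of \cite{CFL} for every choice of the observed particles (Theorems 4 to 6). Section IX discusses the results, and Section X contains the conclusions.

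\section{Selecting the relevant observables}

Let $U$ be a closed system with a finite-dimensional Hilbert space $\mathcal{H}$, a Hamiltonian $H$ and a pure initial state. We write
\begin{equation}
\ket{\psi(t)}=\sum_n z_n\ket{x_n},\qquad z_n=e^{-iE_nt},\qquad p_n=\langle x_n|x_n\rangle ,
\end{equation}
where the $E_n$ are distinct and the $\ket{x_n}$ are the non-zero projections of $\ket{\psi(0)}$ on the eigenspaces of $H$. A bar denotes the average over $0\leq t<\infty$. It exists for all the functions below, because they are almost periodic. The averaged state is $\omega=\sum_n\ket{x_n}\bra{x_n}$.

A partition is a tensor product structure (TPS) $\mathcal{H}=\mathcal{H}_S\otimes\mathcal{H}_E$, with dimensions $d_S$ and $d_E$ \cite{ZLL}. Its relevant observables are $O_R=O_S\otimes\id_E$. In \cite{CFL}, $S$ decoheres when its reduced state $\rho_S(t)$ approaches a stable state. Since a finite system has recurrences, we require this at most times. With $\omega_S=\Tr_E\,\omega$, we define
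\begin{equation}
D_S(t)=\tfrac12\|\rho_S(t)-\omega_S\|_1=\tfrac12\max_{\|O_S\|\leq1}\big|\langle O_R\rangle_{\psi(t)}-\langle O_R\rangle_\omega\big| ,
\end{equation}
and we say that $S$ \emph{decoheres}, along a sequence of closed systems, if $\av{D}_S\to0$. No other stable state could do much better: by convexity, replacing $\omega_S$ with any fixed state lowers $\av{D}_S$ by at most a factor 2. The vector $\ket{\psi(t)}$ always lies in the product of the supports of $\omega_S$ and $\omega_E$, so we restrict the computations to those supports.

We will use the following conditions on the occupied energies.

\medskip\noindent
\textbf{Condition} (N$_k$). The equality $E_{n_1}+\dots+E_{n_k}=E_{m_1}+\dots+E_{m_k}$ holds only when $(m_1,\dots,m_k)$ is a permutation of $(n_1,\dots,n_k)$.

\medskip\noindent
Condition (N$_2$) is the usual assumption of non-degenerate gaps, and (N$_3$) implies (N$_2$). Both are independent of the partition, and both hold for almost every Hermitian matrix \cite{Riddell}.

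We also need three known facts, whose short proofs we recall.

(i) Let $\sigma=\sum_s a_s\ket{s}\bra{s}$ be a positive definite state and let $R$ be Hermitian. Then \cite{Temme}
\begin{equation}
\|R\|_1^2\leq\sum_{s,s'}\frac{2|R_{ss'}|^2}{a_s+a_{s'}}.
\label{chi}
\end{equation}
In fact, $R=\frac12(L\sigma+\sigma L)$ with $L_{ss'}=2R_{ss'}/(a_s+a_{s'})$. Hence $\|R\|_1^2\leq\|L\sigma\|_1^2\leq\Tr L^2\sigma$, which is the right-hand side.

(ii) For any states $\rho,\sigma$ and any Hermitian $F$,
\begin{equation}
\|\rho-\sigma\|_1\geq2\Tr F(\rho-\sigma)-\Tr F^2(\rho+\sigma).
\label{lecam}
\end{equation}
To see this, let $f_i$ be the eigenvalues of $F$, and let $\rho_i,\sigma_i$ be the diagonal elements of the states in its eigenbasis. Then $2f_i(\rho_i-\sigma_i)-f_i^2(\rho_i+\sigma_i)\leq(\rho_i-\sigma_i)^2/(\rho_i+\sigma_i)\leq|\rho_i-\sigma_i|$. The middle term gives Le Cam's divergence \cite{LeCam}.

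(iii) Under (N$_2$) the functions $z_nz_m^*$ with $n\neq m$ are orthonormal for the time average. Therefore any operator $O$ satisfies \cite{Reimann,Short}
\begin{equation}
\av{\big|\langle O\rangle_{\psi(t)}-\langle O\rangle_\omega\big|^2}=\sum_{n\neq m}|\bra{x_m}O\ket{x_n}|^2\leq\Tr(O\omega O^\dagger\omega).
\label{var}
\end{equation}

\section{A general criterion for decoherence}

\subsection{Presentation of the criterion}

Let $\mathcal{R}$ be an auxiliary space with an orthonormal basis $\ket{n}$ that labels the occupied energies. The vector $\ket{\Psi}=\sum_n\ket{n}\otimes\ket{x_n}$ purifies $\omega$. An operator $K$ on $\mathcal{R}\otimes\mathcal{H}_S$ has blocks $K_{nm}=\bra{n}K\ket{m}$, which act on $\mathcal{H}_S$. We call $K_d$ its block-diagonal part and put $K_o=K-K_d$. Let
\begin{equation}
\Omega=\Tr_E\ket{\Psi}\bra{\Psi},\qquad \Omega_{nm}=\Tr_E\ket{x_n}\bra{x_m},\qquad \Gamma=\Omega+\id\otimes\omega_S .
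\end{equation}
If $\Gamma$ has eigenvectors $\ket{\gamma_i}$ and eigenvalues $\gamma_i>0$, we define
\begin{equation}
\Delta=\sum_{i,j}\frac{2\,|\bra{\gamma_i}\Omega_o\ket{\gamma_j}|^2}{\gamma_i+\gamma_j}.
\label{Delta}
\end{equation}
This is the squared size, in the Bures metric at $\Gamma$, of the coherence between different energies that remains after the environment is discarded.

Let $T$ be the Hermitian solution of $\Omega_o=\frac12(T\Gamma+\Gamma T)$. In the eigenbasis of $\Gamma$ one checks that
\begin{equation}
\Delta=\Tr T\Omega_o=\Tr T^2\Gamma=u+v_o+v_d,
\label{split}
\end{equation}
where
\[
u=\Tr T^2\Omega,\qquad v_o=\Tr T_o^2(\id\otimes\omega_S),\qquad v_d=\Tr T_d^2(\id\otimes\omega_S).
\]
The cross terms between $T_o$ and $T_d$ vanish because $\id\otimes\omega_S$ is block-diagonal. Finally, let
\[
\Lambda_t(K)=\sum_{n\neq m}z_nz_m^*K_{nm},\qquad F(t)=\Lambda_t(T).
\]
The map $\Lambda_t$ commutes with taking adjoints, and $\rho_S(t)-\omega_S=\Lambda_t(\Omega_o)$. Under (N$_2$), orthonormality gives
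\begin{equation}
\av{\Tr F(\rho_S-\omega_S)}=\sum_{n\neq m}\Tr T_{nm}\Omega_{mn}=\Delta,\qquad
\av{\Tr F^2\omega_S}=\sum_{n\neq m}\Tr T_{nm}\omega_ST_{nm}^\dagger=v_o .
\label{second}
\end{equation}

\subsection{Computing the upper bound}

Let us assume (N$_2$). We first show that
\begin{equation}
\av{\|\Lambda_t(K)\|_1}\leq2\|K\|_1 .
\label{Lambda}
\end{equation}
By the singular value decomposition, it is enough to take $K=\ket{f}\bra{g}$ with unit vectors $\ket{f}=\sum_n\ket{n}\otimes\ket{f_n}$ and $\ket{g}=\sum_n\ket{n}\otimes\ket{g_n}$. Then
\[
\Lambda_t(K)=\ket{f(t)}\bra{g(t)}-\sum_n\ket{f_n}\bra{g_n},
\]
where $\ket{f(t)}=\sum_nz_n\ket{f_n}$, and likewise for $g$. Since the energies are distinct, $\av{\|f(t)\|^2}=\av{\|g(t)\|^2}=1$. By the Cauchy--Schwarz inequality, each of the two terms has mean trace norm at most 1. This proves eq.~(\ref{Lambda}).

By the definition of $T$, the operator $\rho_S(t)-\omega_S$ is the Hermitian part of
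\[
\Lambda_t(T\Gamma)=\Lambda_t(T\Omega)+F(t)\,\omega_S .
\]
The Cauchy--Schwarz inequality for the trace gives $\|T\Omega\|_1\leq\sqrt u$ and $\|F\omega_S\|_1\leq(\Tr F^2\omega_S)^{1/2}$. With eqs.~(\ref{split}), (\ref{second}) and (\ref{Lambda}) we obtain
\begin{equation}
2\av{D}_S\leq2\sqrt u+\sqrt{v_o}\leq\sqrt{5\Delta}.
\end{equation}

\subsection{Computing the lower bound}

Let us now assume (N$_3$). We will use $F(t)$ as a test observable. It need not have a small norm, but eq.~(\ref{lecam}) only requires control of $\Tr F^2\omega_S$ and of $\Tr F^2\rho_S=\|F\psi(t)\|^2$. We have
\begin{equation}
F\ket{\psi(t)}=\sum_nz_n\sum_{m\neq n}T_{nm}\ket{x_m}+\sum_{m}\sum_{n,k\neq m}z_nz_kz_m^*\,T_{nm}\ket{x_k}.
\end{equation}
By (N$_2$), no frequency $E_n+E_k-E_m$ of the second sum occurs in the first one. By (N$_3$), such a frequency determines $m$ and the unordered pair $\{n,k\}$, so at most two terms share it. Since $\sum_k\|T_{nm}x_k\|^2=\Tr T_{nm}\omega_ST_{nm}^\dagger$, it follows that
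\begin{equation}
\av{\Tr F^2\rho_S}\leq\|T_o\Psi\|^2+2v_o .
\end{equation}
Moreover, $\Omega_{nn}\leq\omega_S$ for every $n$, so $\|T_d\Psi\|^2=\Tr T_d^2\Omega_d\leq v_d$. Therefore
\[
\|T_o\Psi\|^2\leq(\|T\Psi\|+\|T_d\Psi\|)^2\leq(\sqrt u+\sqrt{v_d})^2\leq\tfrac32u+3v_d .
\]
Together with eq.~(\ref{second}), this gives $\av{\Tr F^2(\rho_S+\omega_S)}\leq3\Delta$. We apply eq.~(\ref{lecam}) to $F/3$ and average over time:
\begin{equation}
2\av{D}_S\geq\tfrac23\Delta-\tfrac19\cdot3\Delta=\tfrac13\Delta .
\end{equation}

\noindent\textbf{Summarizing results}

\medskip\noindent
\textbf{Theorem 1.} \emph{For any pure state and any partition,}
\begin{equation}
\tfrac16\,\Delta\leq\av{D}_S\leq\tfrac{\sqrt5}{2}\sqrt{\Delta},
\end{equation}
\emph{where the upper bound holds under} (N$_2$) \emph{and the lower bound under} (N$_3$)\emph{. In particular, under} (N$_3$)\emph{, $S$ decoheres if and only if $\Delta\to0$.}

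\medskip
Neither exponent can be improved. If the components $\ket{x_n}$ are $\sqrt{1-p}\,\ket{0,0}$, $\sqrt{p/2}\,\ket{1,1}$ and $\sqrt{p/2}\,\ket{2,1}$, a direct computation gives $\av{D}_S=p/2$ and $\Delta=2p/3$. If they are $\sqrt{1-p}\,\ket{0,0}$ and $\sqrt p\,\ket{1,0}$, then $\av{D}_S=\sqrt{p(1-p)}$ and $\Delta\leq4p(1-p)$. The last estimate holds because $\Delta$ is the maximum of $2\Tr K\Omega_o-\Tr K^2\Gamma$ over Hermitian $K$, and this maximum can only grow when $\Gamma$ is replaced with $\id\otimes\omega_S$.

The idea of splitting a random operator into parts controlled by different norms, and of testing it by duality, comes from the non-commutative Khintchine inequalities \cite{LPP}. Here the positivity of $\rho_S$ allows us to work with third moments and a closed formula.

\section{The entropic threshold}

\subsection{Comparing the system with its environment}

Let $\ket{s}$ and $\ket{q}$ be eigenbases of $\omega_S$ and $\omega_E$, with eigenvalues $a_s$ and $b_q$. The numbers $\pi(s,q)=\bra{s,q}\omega\ket{s,q}$ form a probability distribution with marginals $a$ and $b$. On it we define the random variable
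\begin{equation}
Z=\ln a_s-\ln b_q .
\end{equation}
This is the surprisal of the environment minus that of the system. Its mean is the von Neumann entropy of $\omega_E$ minus that of $\omega_S$. As in the information-spectrum method \cite{HanVerdu}, we use its whole distribution.

We fix $x\geq0$, and put $\varepsilon=e^{-x}$ and $X_{sq}=\langle s,q|\psi(t)\rangle$. Then $\rho_S=XX^\dagger$ and $\av{|X_{sq}|^2}=\pi(s,q)$.

\subsection{Computing the lower bound}

Let $\ket{X_q}\in\mathcal{H}_S$ be the $q$-th column of $X$, and let $\ket{Y_q}$ be its projection on the span of the $\ket{s}$ with $a_s\leq\varepsilon b_q$. We order the $q$ by increasing $b_q$ and apply the Gram--Schmidt procedure to the $\ket{Y_q}$, skipping the dependent ones. The unit vector produced at step $q$ still lies in the span of the $\ket{s}$ with $a_s\leq\varepsilon b_q$. Hence the projector $\Pi$ on the span of all the $\ket{Y_q}$ satisfies
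\[
\Tr\Pi\,\omega_S\leq\sum_q\varepsilon b_q=\varepsilon .
\]
On the other hand, $\|Y_q\|\,\|\Pi X_q\|\geq|\langle Y_q|X_q\rangle|=\|Y_q\|^2$, so $\Tr\Pi\rho_S\geq\sum_q\|Y_q\|^2$. At every time, then,
\begin{equation}
\tfrac12\Big\|\rho_S-\sum_sa_s\ket{s}\bra{s}\Big\|_1\geq\sum_{Z\leq-x}|X_{sq}|^2-e^{-x}.
\label{lower}
\end{equation}
This argument works for any two positive probability vectors $a,b$, and it makes no assumption on $H$.

\subsection{Computing the upper bound}

Let $X'$ be the matrix that keeps only the entries of $X$ with $Z<x$, and let $W=X'X'^\dagger$. Then
\begin{equation}
\rho_S=W+G,\qquad G_{ss'}=\sum_{q:\ b_q\leq\varepsilon\max(a_s,a_{s'})}X_{sq}X_{s'q}^* .
\label{WG}
\end{equation}
Since $W\geq0$, the mean of $\frac12\|W-\av W\|_1$ is at most $\Tr\av W=\Prob(Z<x)$.

To control $G$ we assume (N$_2$). Let $Q_s$ project on the $\ket{q}$ with $b_q\leq\varepsilon a_s$. Let $\omega^s=\bra{s}\omega\ket{s}$, a positive operator on $\mathcal{H}_E$. If $a_s\geq a_{s'}$, then $G_{ss'}$ is the expectation value of $\ket{s'}\bra{s}\otimes Q_s$, and eq.~(\ref{var}) gives
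\[
\av{|G_{ss'}-\av G_{ss'}|^2}\leq\Tr(Q_s\omega^sQ_s\omega^{s'}).
\]
All these traces are non-negative, and $\sum_{s'}\omega^{s'}=\omega_E$. We insert them in eq.~(\ref{chi}), counting twice the pairs with $a_s\geq a_{s'}$:
\begin{equation}
\av{\|G-\av G\|_1^2}\leq4\sum_s\frac{\Tr(Q_s\omega^sQ_s\omega_E)}{a_s}=4\sum_{Z\geq x}\pi(s,q)\frac{b_q}{a_s}\leq4e^{-x}.
\label{Gbound}
\end{equation}
Since $\omega_S=\av W+\av G$, the triangle inequality gives $\av{D}_S\leq\Prob(Z<x)+e^{-x/2}$.

\bigskip\noindent\textbf{Summarizing results}

\medskip\noindent
\textbf{Theorem 2.} \emph{For any pure state, any partition and any $x\geq0$,}
\begin{equation}
\Prob(Z\leq-x)-e^{-x}\leq\av{D}_S\leq\Prob(Z<x)+e^{-x/2}.
\label{T2}
\end{equation}
\emph{The lower bound holds for every Hamiltonian, and the upper bound under} (N$_2$)\emph{. Under} (N$_2$)\emph{, moreover,}
\begin{equation}
|\av{D}_S+\av{D}_E-1|\leq\Prob(|Z|<x)+2e^{-x/2}.
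\label{sumrule}
\end{equation}

\medskip
Eq.~(\ref{sumrule}) follows by adding eq.~(\ref{T2}) to its counterpart for $E$, in which $Z$ changes sign. If $\Prob(|Z|<x)\to0$ for each fixed $x$, as happens when $Z$ has a diverging mean or diverging Gaussian fluctuations, then
\[
\av{D}_S=\Prob(Z<0)+o(1),\qquad\av{D}_S+\av{D}_E\to1 .
\]
If each gap occurs at most $\nu$ times, eq.~(\ref{var}) holds with an extra factor $\nu$ \cite{ShortFarrelly}, and the term $e^{-x/2}$ becomes $\sqrt\nu\,e^{-x/2}$. Some restriction on the gaps is unavoidable: a freely precessing spin does not decohere, however large the uncoupled environment may be.

When $Z$ stays bounded, its distribution does not settle the question, and Theorem 1 is needed. For instance, $Z=0$ identically both for the components $\ket{n,n}/\sqrt d$, $n=1,\dots,d$, and for the four components $\frac12\ket{s,q}$ of two spins. In the first case $\av{D}_S=\av{D}_E=0$. In the second, $D_S=\frac12|\cos(\theta/2)|$ for a phase $\theta$ that rotates under (N$_2$), so $\av{D}_S=1/\pi$.

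\section{All the decompositions of a closed system}

\subsection{Presentation of the problem}

We now fix $H$, satisfying (N$_2$), the initial state and the dimensions $d_S,d_E$, and let the TPS vary. Each TPS is given by a unitary map from $\mathcal{H}$ to $\mathbb{C}^{d_S}\otimes\mathbb{C}^{d_E}$. These maps form a compact connected set, on which $\av{D}_S$ is continuous. The values of $\av{D}_S$ therefore fill an interval $[D_{\min},D_{\max}]$. To locate its ends, we introduce
\[
\mu(\lambda)=\sum_{n:\ p_n\geq\lambda}p_n,\qquad p_{\max}=\max_np_n .
\]
We fix $0<\delta<1$, and put $\kappa=\delta^4/2$ and $x=-2\ln\delta$.

\subsection{Bounds valid for every partition}

If $a_s\geq\delta/d_S$ and $b_q\leq\delta^3/d_S$, then $Z\geq x$. The first condition fails with probability at most $\delta$. The second fails with probability $\Tr\omega(\id\otimes Q)$, where $Q$ is a projector of rank at most $d_S/\delta^3$. The levels with $p_n<\kappa/d_S^2$ form a part of $\omega$ of norm at most $\kappa/d_S^2$, so they contribute at most $\kappa/\delta^3\leq\delta$ to this trace. The other levels contribute at most their total weight. This estimate, and the one obtained by exchanging $S$ and $E$, read
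\begin{equation}
\Prob(Z<x)\leq\mu(\kappa/d_S^2)+2\delta,\qquad\Prob(Z>-x)\leq\mu(\kappa/d_E^2)+2\delta .
\label{outer}
\end{equation}

\subsection{Partitions that reach the bounds}

Let us assume that $p_{\max}\leq\delta^3/2$, write $d=d_S$, and call a level \emph{heavy} if $p_n\geq1/(\kappa d^2)$. We will construct a TPS with
\begin{equation}
\Prob(Z\leq-x)\geq\mu\big(1/(\kappa d_S^2)\big)-2\delta .
\label{inner}
\end{equation}
If no level is heavy, there is nothing to prove. Otherwise, $1/d\leq\sqrt{\kappa p_{\max}}\leq\delta^3/2$.

We complete the normalized $\ket{x_n}$ to an orthonormal basis, give weight zero to the new vectors, and order the basis so that $p_1\geq p_2\geq\cdots$. The TPS identifies the vector number $n=(q-1)d+s$ with $\ket{s,q}$. Thus $\omega$ is diagonal in the product basis, and the $p_n$ fill the table $\pi(s,q)$ column by column.

Each entry of a column $q\geq2$ is at most $b_{q-1}/d$. Hence the part of any row outside the first column has weight at most $1/d$, and $a_s\leq p_s+1/d$. There are three kinds of cells.

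\begin{itemize}
\item The cells with $q\geq2$ and $s\leq\delta d$ have total weight at most $\delta$.
\item A heavy cell with $q\geq2$ and $s>\delta d$ has $a_s\leq1/s+1/d\leq2/(\delta d)$. The cells above it are also heavy, so $b_q\geq s/(\kappa d^2)\geq2/(\delta^3d)$. Therefore $Z\leq-x$.
\item If $b_1\leq\delta$, the first column has weight at most $\delta$. If $b_1>\delta$, all its cells have $Z\leq-x$, because $a_s\leq p_{\max}+1/d\leq\delta^3$.
\end{itemize}

This proves eq.~(\ref{inner}). Exchanging $S$ and $E$, we obtain another TPS with $\Prob(Z\geq x)\geq\mu(1/(\kappa d_E^2))-2\delta$.

\bigskip\noindent\textbf{Summarizing results}

\medskip
Inserting these estimates and eqs.~(\ref{outer}) in Theorem 2, we get the following.

\medskip\noindent
\textbf{Theorem 3.} \emph{Assume} (N$_2$)\emph{. Let $0<\delta<1$, $\kappa=\delta^4/2$ and $p_{\max}\leq\delta^3/2$. Then}
\begin{align}
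\mu\Big(\frac1{\kappa d_S^2}\Big)-3\delta&\leq D_{\max}\leq\mu\Big(\frac\kappa{d_S^2}\Big)+3\delta,\\
1-\mu\Big(\frac\kappa{d_E^2}\Big)-3\delta&\leq D_{\min}\leq1-\mu\Big(\frac1{\kappa d_E^2}\Big)+3\delta,
\end{align}
\emph{and every value between $D_{\min}$ and $D_{\max}$ is attained by some partition.}

\medskip
Little changes if we admit only partitions in which the initial state is unentangled. Given a TPS, choose a product vector $\ket{\phi}$, and a unitary $V$ that maps $\ket{\psi(0)}$ to $\ket{\phi}$ and acts trivially outside the span of these two vectors. If $P$ projects on that span, then
\[
\av{\|V\psi(t)-\psi(t)\|}\leq2\sqrt{\Tr P\omega}\leq2\sqrt{2p_{\max}}.
\]
Composing the TPS with $V$ therefore makes the initial state a product, and changes $\av{D}_S$ by at most $4\sqrt{2p_{\max}}\leq4\delta$.

\section{The generalized spin-bath model}

The closed system of \cite{CFL} consists of a group $A$ of $M$ spin-1/2 particles and a group $B$ of $N$ spin-1/2 particles, with
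\begin{equation}
H=J\otimes\beta,\qquad J=\tfrac12\sum_{i=1}^M\sigma^z_{A_i},\qquad\beta=\sum_{k=1}^Ng_k\sigma^z_{B_k}.
\end{equation}
The initial state is a product. As in the simulations of \cite{CFL}, each particle of $A$ starts in $(\ket{\Uparrow}+\ket{\Downarrow})/\sqrt2$. The particle $B_k$ has probability $w_k\in(0,1)$ of spin up.

Let $a_j$ be the binomial distribution of $J$, and let $\ket{j}$ be the normalized projection of the initial state of $A$ on the eigenspace $J=j$. Let $b_y$ be the probability of the configuration $y\in\{\pm1\}^N$ of $B$, and put $\beta_y=\sum_kg_ky_k$. After absorbing the initial phases in the basis $\ket{y}$, we have
\begin{equation}
X_{jy}=\sqrt{a_jb_y}\,e^{-ij\beta_yt},\qquad
(\rho_A)_{jj'}=\sqrt{a_ja_{j'}}\;r\big((j-j')t\big),\qquad r(\tau)=\sum_yb_ye^{-i\tau\beta_y}.
\end{equation}

Following \cite{CFL}, we measure $D_A$ from the dephased state $\rho_{A*}=\sum_ja_j\ket{j}\bra{j}$. Likewise, we measure $D_B$ from $\rho_{B*}=\sum_yb_y\ket{y}\bra{y}$. The trace distance between $\rho_{A*}$ and $\omega_A$ is at most the probability that $\beta_y=0$. When the $\beta_y$ are distinct, the distance between $\rho_{B*}$ and $\omega_B$ is at most the probability that $j=0$.

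This Hamiltonian violates (N$_2$). However, eqs.~(\ref{lower}) and (\ref{WG}) do not use that condition. We apply them with $Z=\ln a_j-\ln b_y$, where $j$ and $y$ are independent, and we replace eq.~(\ref{Gbound}) with direct estimates.

Let $h$ and $\sigma^2$ be the mean and the variance of $-\ln b_y$, and let $V=\sum_kw_k(1-w_k)$. We assume that $\sigma^2/N$ and $V/N$ are bounded away from zero. In \cite{CFL} the $w_k$ are independent and uniform on $[0,1]$. In that case, almost surely,
\begin{equation}
h/N\to\tfrac12,\qquad\sigma^2/N\to\tfrac{\pi^2-6}{18},\qquad V/N\to\tfrac16 .
\label{uniform}
\end{equation}
We will also use two standard properties of the binomial distribution. First, $\max_ja_j\leq\min(\frac12,M^{-1/2})$. Second, $-\ln a_j-\frac12\ln M$ is bounded in probability, uniformly in $M$.

\section{Generalized spin-bath model: Decomposition 1}

\subsection{Selecting the relevant observables}

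In this decomposition the relevant observables are those of the whole group $A$, or those of the whole group $B$. The answer depends on the couplings, so we distinguish two cases.

\subsection{Computing the behavior of the relevant expectation values}

\noindent\textbf{Case (a): random couplings}

\medskip
Let the $g_k$ be independent, with a common density $f$ of finite total variation $v$. A uniform distribution on an interval is an example. We fix $t>0$ and write $\Exp$ for the average over the couplings.

For any step $\ell>0$ and almost every $g$, comparison with the integral of $f$ gives $\ell\sum_{m\in\mathbb{Z}}f(g+m\ell)\leq1+\ell v$. Taking $\ell=\pi/|\tau|$, we see that the phase $2\tau g_k$, modulo $2\pi$, has density at most
\begin{equation}
\frac{1}{2\pi}\Big(1+\frac{\pi v}{|\tau|}\Big).
\label{wrap}
\end{equation}

Let us consider $A$ first. The diagonal of $\rho_A$ is $\rho_{A*}$, so eq.~(\ref{WG}) gives
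\[
D_A\leq\Prob(Z<x)+\tfrac12\|G^{\rm off}\|_1 ,
\]
where $G^{\rm off}$ is the off-diagonal part of $G$. With $\tau=(j-j')t$, its entries are $\sqrt{a_ja_{j'}}\,c_{jj'}$, where
\[
c_{jj'}=\sum_{y:\ b_y\leq\varepsilon\max(a_j,a_{j'})}b_y\,e^{-i\tau\beta_y}.
\]
We split these entries at $|j-j'|=L$, with $L=\pi vN/t$.

\begin{itemize}
\item Let $|j-j'|>L$. For uniform phases $2\tau g_k$, the terms of $c_{jj'}$ are orthogonal. By eq.~(\ref{wrap}), therefore,
\[
\Exp|c_{jj'}|^2\leq(1+1/N)^N\,\varepsilon\max(a_j,a_{j'})\leq3\varepsilon\max(a_j,a_{j'}).
\]
By eq.~(\ref{chi}), this part of $G^{\rm off}$ has mean trace norm at most $\sqrt{6\varepsilon}$.

\item Let $0<|j-j'|\leq L$, and put $\zeta=\sup_{|\tau|\geq t}|\Exp\,e^{2i\tau g_k}|$. Since $g_k$ has a density, $\zeta<1$. If $d(y,y')$ is the Hamming distance,
\[
\Exp|c_{jj'}|^2\leq\sum_{y,y'}b_yb_{y'}\,\zeta^{d(y,y')}=\prod_k\big[1-2(1-\zeta)w_k(1-w_k)\big]\leq e^{-2(1-\zeta)V}.
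\]
The trace norm is at most the sum of the moduli of the entries, and $\sum_j\sqrt{a_ja_{j+m}}\leq1$ for each $m$. Hence this part has mean trace norm at most $2Le^{-(1-\zeta)V}$.
\end{itemize}

For $B$ the roles are exchanged. The off-diagonal entries of $G$ are
\[
\sqrt{b_yb_{y'}}\sum_{j:\ a_j\leq\varepsilon\max(b_y,b_{y'})}a_je^{-ij\theta},\qquad\theta=(\beta_y-\beta_{y'})t .
\]
For $y\neq y'$, the phase $\theta$ is the sum of $\pm2tg_k$, for some $k$, and an independent variable. Its density modulo $2\pi$ thus obeys eq.~(\ref{wrap}) with $\tau=t$. By Parseval's identity, the sum over $j$ has mean squared modulus at most $(1+\pi v/t)\,\varepsilon\max(b_y,b_{y'})$. Eq.~(\ref{chi}) then gives $\Exp\|G^{\rm off}\|_1\leq\sqrt{2(1+\pi v/t)\varepsilon}$.

We combine these estimates with eq.~(\ref{lower}). For a constant $C$ that depends only on $f$ and $t$,
\begin{align}
D_A(t)&\geq\Prob(Z\leq-x)-e^{-x},&\Exp D_A(t)&\leq\Prob(Z<x)+Ce^{-x/2}+CNe^{-V/C},\label{boundA}\\
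D_B(t)&\geq\Prob(Z\geq x)-e^{-x},&\Exp D_B(t)&\leq\Prob(Z>-x)+Ce^{-x/2}.\label{boundB}
\end{align}

The variable $-\ln b_y$ is a sum of $N$ independent terms. Their third absolute moments are uniformly bounded, because $w|\ln w|^3$ is bounded on $(0,1)$. Hence Lyapunov's central limit theorem applies. Let $\Phi$ be the standard normal distribution function, and put
\begin{equation}
\xi=\frac{\frac12\ln M-h}{\sigma}.
\label{xi}
\end{equation}
With $x=N^{1/4}$, both $\Prob(Z\leq-x)$ and $\Prob(Z<x)$ equal $\Phi(\xi)+o(1)$, uniformly in $M$. The lower bounds hold for all couplings and match the upper bounds on the means. Therefore $\Exp|D_A-\Phi(\xi)|\to0$ and $\Exp|D_B-\Phi(-\xi)|\to0$.

\bigskip\noindent\textbf{Case (b): equal couplings}

\medskip
Let $g_k=g\neq0$. Then $|r(\tau)|^2=\prod_k[1-4w_k(1-w_k)\sin^2g\tau]$, so
\begin{equation}
1-4V\sin^2g\tau\leq|r(\tau)|^2\leq e^{-4V\sin^2g\tau}.
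\label{rbounds}
\end{equation}
The upper bound shows that $\av{|r(mt)|^2}\leq C/\sqrt V$ for every integer $m\neq0$. From eq.~(\ref{chi}) and $a_j+a_{j'}\geq2\sqrt{a_ja_{j'}}$ we obtain
\[
\av{\|\rho_A-\rho_{A*}\|_1^2}\leq\frac C{\sqrt V}\Big(\sum_j\sqrt{a_j}\Big)^2\leq C'\sqrt{M/V}.
\]
The last step is the Cauchy--Schwarz inequality with the weights $1+j^2/M$.

For a lower bound we test $\rho_A-\rho_{A*}$ with the shift $\sum_j\ket{j}\bra{j+m}$, where
\[
1\leq m\leq K=\lfloor1/(2\max_ja_j)\rfloor ,\qquad K\geq\sqrt M/4 .
\]
Since the distribution $a$ is unimodal,
\[
\sum_j\sqrt{a_ja_{j+m}}\geq\sum_j\min(a_j,a_{j+m})\geq1-m\max_ja_j\geq\tfrac12 .
\]
Therefore $D_A(t)\geq|r(mt)|/4$. Let $V\geq1$ and $\gamma=1/(4\pi\sqrt V)$. By eq.~(\ref{rbounds}), $D_A(t)\geq1/5$ whenever $gt/\pi$ lies within $\gamma/m$ of a fraction with denominator $m\leq K$.

Let $K'=\min(K,\lfloor1/(2\gamma)\rfloor)$. For reduced fractions with denominators up to $K'$ these intervals do not overlap, because $\gamma/m+\gamma/m'\leq1/(mm')$. If $\varphi$ is Euler's function, their total length per period is
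\[
2\gamma\sum_{m\leq K'}\frac{\varphi(m)}m\geq2\gamma K'\Big(1-\sum_{p\ {\rm prime}}p^{-2}\Big)\geq\gamma K' .
\]
Here we used $\varphi(m)/m\geq1-\sum_{p|m}1/p$. Thus $\av{D}_A\geq\gamma K'/5\geq c\min(1,\sqrt{M/V})$ for a universal $c>0$.

\bigskip\noindent\textbf{Summarizing results}

\medskip\noindent
\textbf{Theorem 4.} \emph{Let the couplings be independent, with a common density of bounded variation, and fix $t>0$. As $N\to\infty$, with $M=M(N)\geq1$ arbitrary and $\xi$ given by eq.~(\ref{xi}),}
\[
\Exp\,|D_A(t)-\Phi(\xi)|\to0,\qquad\Exp\,|D_B(t)-\Phi(-\xi)|\to0 .
\]

\noindent
\textbf{Theorem 5.} \emph{Let the couplings be equal and non-zero. There are constants $c,C>0$ such that, for all $M\geq1$ and all large $N$,}
\[
c\min\{1,(M/N)^{1/2}\}\leq\av{D}_A\leq C\,(M/N)^{1/4}.
\]
\emph{In particular, $A$ decoheres if and only if $M/N\to0$.}

\medskip
Theorem 5 proves the rule of \cite{CFL} for the couplings that were simulated there. Theorem 4 shows that the rule fails for random couplings. Under eq.~(\ref{uniform}) and for any $\eta>0$, the group $A$ decoheres if $M\leq e^{(1-\eta)N}$, and $D_A\to1$ if $M\geq e^{(1+\eta)N}$. So $A$ decoheres for $M=N$ and for $M=N^2$, while $B$ does not decohere in either case.

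\section{Generalized spin-bath model: Decomposition 2}

\subsection{Selecting the relevant observables}

The second decomposition of \cite{CFL} observes a single particle. We observe an arbitrary set $S=A'\cup B'$, with $M'$ particles of $A$ and $N'$ particles of $B$. The environment $A''\cup B''$ contains the remaining $M''$ and $N''$ particles. We measure $D_S$ from $\rho_{A'*}\otimes\rho_{B'*}$.

\subsection{Computing the behavior of the relevant expectation values}

The Hamiltonian is a sum of four commuting terms,
\[
H=J'\beta'+J''\beta''+J'\beta''+J''\beta' .
\]
The second term acts only on the environment. The last two act on the disjoint sets $A'\cup B''$ and $A''\cup B'$. Therefore
\[
\rho_S(t)=e^{-iJ'\beta't}\big(\rho_{A'}(t)\otimes\rho_{B'}(t)\big)e^{iJ'\beta't},
\]
where $\rho_{A'}$ is computed in the model made of $A'$ and $B''$ alone, and $\rho_{B'}$ in the model made of $A''$ and $B'$ alone. Since $J'\beta'$ commutes with $\rho_{A'*}\otimes\rho_{B'*}$, monotonicity of the trace distance and the triangle inequality give
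\begin{equation}
\max(D_{A'},D_{B'})\leq D_S\leq D_{A'}+D_{B'} .
\label{mixed}
\end{equation}
An empty group contributes zero.

Let the couplings be as in Case (a), and let the $w_k$ be independent and uniform. Under the joint law of the $w_k$ and $y$, the contributions of the particles to $-\ln b_y$ are independent and identically distributed, with mean $\frac12$ and finite variance. In the two smaller models, respectively,
\[
Z=\tfrac12(N''-\ln M')+O(\sqrt{N''}),\qquad Z=\tfrac12(N'-\ln M'')+O(1+\sqrt{N'}),
\]
with the errors understood in probability. Under each of the conditions stated below, the corresponding leading term diverges and dominates its error. It remains to apply eq.~(\ref{boundA}) to the first model, where $V/N''\to\frac16$, and eq.~(\ref{boundB}) to the second, letting $x\to\infty$ slowly. Eq.~(\ref{mixed}) then gives the result.

\bigskip\noindent\textbf{Summarizing results}

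\medskip\noindent
\textbf{Theorem 6.} \emph{Let the couplings be as in Theorem 4, and let the $w_k$ be independent and uniform on $[0,1]$. Choose $S$ independently of these variables. Fix $t>0$ and $0<\eta<1$, and let $M'',N''\to\infty$. Then, in probability,}
\begin{enumerate}
\item[(i)] \emph{$D_S(t)\to0$ if $M'\leq e^{(1-\eta)N''}$ and $N'\leq(1-\eta)\ln M''$;}
\item[(ii)] \emph{$D_S(t)\to1$ if $M'\geq e^{(1+\eta)N''}$ or $N'\geq(1+\eta)\ln M''$.}
\end{enumerate}

\section{Discussion}

\subsection{Analyzing results}

a) Outside the critical window, decoherence is decided by the surprisals of the two sides of the cut, and not by their numbers of particles. In the spin-bath model, $A$ acts only through $J$ and has entropy close to $\frac12\ln M$. With equal couplings $B$ also acts through one collective variable, with entropy close to $\frac12\ln N$, and this explains the rule $M\ll N$. Random couplings make the entropy of $B$ extensive.

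b) It was stressed in \cite{CFL} that every particle of a group may decohere while the group does not. Theorem 6 locates the change of behavior. For $M=N$, a subset of $B$ decoheres if it has fewer than $(1-\eta)\ln N$ particles, and it does not if it has more than $(1+\eta)\ln N$.

c) Theorem 2 decides cases that the earlier bounds leave open. Take $L$ spins on each side, a product energy eigenbasis satisfying (N$_2$), and independent populations with entropies per spin $h_S<h_E<\ln2$. Both bounds in eq.~(\ref{LPSW}) diverge with $L$, whereas Theorem 2 gives $\av{D}_S\to0$.

As a second example, let $\omega$ be an equal mixture of two sectors that are orthogonal on both sides. Let the marginals of $(S,E)$ be flat in each sector, with ranks $(2^{2L},2^L)$ in the first and $(2^{4L},2^{3L})$ in the second. The smooth min-entropy of each side lies below the smooth max-entropy of the other, so a comparison of the kind used in \cite{HW} is inconclusive. But $Z=-L\ln2$ identically, and $\av{D}_S\to1$.

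d) The quantities $\Delta$ and $Z$ depend on the vectors $\ket{x_n}$ and not on the values of the energies. This supports the view of \cite{CFL} that decoherence should not be pictured as a flow of energy.

e) The results have definite limits. Theorems 1 to 3 concern infinite-time averages and give no decoherence time; only Theorems 4 and 6 hold at a fixed time. Our distance is uniform over the relevant observables, so a particular observable may relax even when $\av{D}_S$ is large. Finally, we have studied the stability of the reduced state, which does not by itself guarantee a classical pointer basis.

\subsection{The extent of relativity}

Theorem 3 shows that the dependence on the partition has sharp boundaries. Consider a sequence of closed systems satisfying (N$_2$). Suppose that the entropy $\Sigma=-\sum_np_n\ln p_n$ diverges, and that $-\ln p_n/\Sigma\to1$ in probability when $n$ is drawn with probability $p_n$. Then $p_{\max}\to0$, and for any $\eta>0$ there are three regimes.

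\begin{itemize}
\item If $\ln d_S\leq(1-\eta)\Sigma/2$, the system decoheres for every partition.
\item If $\ln d_E\leq(1-\eta)\Sigma/2$, then $\av{D}_S\to1$ for every partition.
\item If both $\ln d_S$ and $\ln d_E$ exceed $(1+\eta)\Sigma/2$, every value in $(0,1)$ is eventually attained by some partition.
\end{itemize}

The first regime is an entropic form of eq.~(\ref{LPSW}), and the factor $\frac12$ is familiar from Page's study of random states \cite{Page}. Theorem 3 adds that this boundary is exact for each such Hamiltonian and state. For given dimensions, and away from the boundaries, decoherence is relative precisely when both sides of the cut can hold more than half of the entropy $\Sigma$.

\section{Conclusions}

We have asked which partitions of a closed system lead to decoherence, and we have reached the following conclusions.

\begin{enumerate}
\item[(i)] In the absence of resonances up to third order, a subsystem decoheres if and only if the quantity $\Delta$ of eq.~(\ref{Delta}) vanishes asymptotically. The bounds do not depend on the dimensions, and their exponents are optimal.

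\item[(ii)] For non-degenerate gaps and outside the critical window, the mean distance from the stable state is $\Prob(Z<0)$, and the distances for the two sides of a cut add up to one.

\item[(iii)] For non-degenerate gaps and small energy populations, the range of this distance over all the partitions is fixed, up to a window, by the distribution of those populations at the scales $d_S^{-2}$ and $d_E^{-2}$.

\item[(iv)] In the generalized spin-bath model, the condition $M\ll N$ is necessary and sufficient for equal couplings. For random couplings, $N$ spins decohere exponentially many others, with a Gaussian transition at $\frac12\ln M=h$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Zurek82} W. H. Zurek, Phys. Rev. D \textbf{26}, 1862 (1982).
\bibitem{Zurek03} W. H. Zurek, Rev. Mod. Phys. \textbf{75}, 715 (2003).
\bibitem{Zurek98} W. H. Zurek, Phil. Trans. R. Soc. A \textbf{356}, 1793 (1998).
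\bibitem{CFL} M. Castagnino, S. Fortin and O. Lombardi, \emph{Decoherence as a relative phenomenon: a generalization of the spin-bath model}, arXiv:0907.1933.
\bibitem{CFL2} M. Castagnino, S. Fortin and O. Lombardi, arXiv:1001.3537; S. Fortin, O. Lombardi and M. Castagnino, arXiv:1402.3525.
\bibitem{Lychkovskiy} O. Lychkovskiy, arXiv:1210.4124.
\bibitem{Adil} A. Adil, M. S. Rudolph, A. Arrasmith, Z. Holmes, A. Albrecht and A. Sornborger, arXiv:2403.10895.
\bibitem{Soulas} A. Soulas, arXiv:2506.21173.
\bibitem{CarrollSingh} S. M. Carroll and A. Singh, arXiv:2005.12938.
\bibitem{LoizeauSels} N. Loizeau and D. Sels, arXiv:2409.01391.
\bibitem{LPSW} N. Linden, S. Popescu, A. J. Short and A. Winter, Phys. Rev. E \textbf{79}, 061103 (2009).
\bibitem{Short} A. J. Short, New J. Phys. \textbf{13}, 053009 (2011).
\bibitem{ShortFarrelly} A. J. Short and T. C. Farrelly, New J. Phys. \textbf{14}, 013063 (2012).
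\bibitem{Correia} P. S. Correia, A. D. Varizi and G. Dias Carvalho, arXiv:2606.18360.
\bibitem{Cwiklinski} P. \'Cwikli\'nski, arXiv:2610.16351.
\bibitem{HW} A. Hutter and S. Wehner, arXiv:1111.3080.
\bibitem{Dupuis} F. Dupuis, M. Berta, J. Wullschleger and R. Renner, Commun. Math. Phys. \textbf{328}, 251 (2014).
\bibitem{SGC} Y.-C. Shen, L. Gao and H.-C. Cheng, arXiv:2202.11590 and arXiv:2403.14338.
\bibitem{CGLQ} H.-C. Cheng, L. Gao, S.-B. Li and H. Qiu, arXiv:2611.34468.
\bibitem{ZLL} P. Zanardi, D. A. Lidar and S. Lloyd, Phys. Rev. Lett. \textbf{92}, 060402 (2004).
\bibitem{Riddell} J. Riddell, N. J. Pagliaroli and \'A. M. Alhambra, arXiv:2206.07541.
\bibitem{Temme} K. Temme, M. J. Kastoryano, M. B. Ruskai, M. M. Wolf and F. Verstraete, J. Math. Phys. \textbf{51}, 122201 (2010).
\bibitem{LeCam} L. Le Cam, \emph{Asymptotic Methods in Statistical Decision Theory} (Springer, New York, 1986).
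\bibitem{Reimann} P. Reimann, Phys. Rev. Lett. \textbf{101}, 190403 (2008).
\bibitem{LPP} F. Lust-Piquard and G. Pisier, Ark. Mat. \textbf{29}, 241 (1991).
\bibitem{HanVerdu} T. S. Han and S. Verd\'u, IEEE Trans. Inf. Theory \textbf{39}, 752 (1993).
\bibitem{Page} D. N. Page, Phys. Rev. Lett. \textbf{71}, 1291 (1993).
\end{thebibliography}

\end{document}
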